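# Coordinates Adapted to Vector Fields: The Sharp Range of Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stovall and Street constructed charts that normalize a finite family of vector fields, with diffeomorphism invariant estimates in terms of the coefficients of the commutators. Street, and then Street and Yao, obtained charts of optimal regularity when these coefficients are controlled in a Zygmund space of order $s_0>1$ and $s_0>0$, respectively. We prove this for every $s_0>-1/2$ and show that it fails for $s_0=-1/2$, even for smooth vector fields. In particular, the coefficients may have arbitrarily large supremum norm. We also give a necessary and sufficient condition, in terms of closed curves, for a frame to have uniformly $C^{0,\beta}$ coefficients in some chart. This condition applies to every $\beta\in(0,1)$. The proofs replace canonical coordinates by an induction on scales.

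## 1. Introduction

Suppose that $X_1,\dots,X_q$ are vector fields spanning the tangent spaces of a manifold $M$, and write
$$[X_i,X_j]=\sum_{k=1}^q c_{ij}^kX_k. \tag{1.1}$$
We look for a chart, covering a Carnot–Carathéodory ball of definite radius, in which the vector fields are normalized and have one more derivative than the $c_{ij}^k$. The estimates should be *quantitative*: they may involve only quantities that are unchanged by diffeomorphisms. We address two questions.

1. For which $s_0$ does a bound for the $c_{ij}^k$ in the Zygmund space of order $s_0$, defined by means of the vector fields, yield such a chart?
2. What should replace this bound when $s_0$ is too small?

The answer to the first question is $s_0>-1/2$ (Theorems 3.2 and 3.5). For frames, the second is answered by a bound for the integrals of the dual coframe over closed curves (Theorem 3.7).

Charts of this kind serve as scaling maps in sub-Riemannian geometry. They originate with Nagel, Stein, and Wainger [NSW], and were developed by Tao and Wright [TW], Street [S1], and Montanari and Morbidelli [MM]. The results closest to ours are the following.

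- **(I)** The main theorem of Stovall and Street [SS, Theorem 4.7] uses the canonical coordinates $t\mapsto e^{t_1X_1+\dots+t_nX_n}x_0$. The size of the chart depends on first derivatives of the $c_{ij}^k$, and no derivative is gained.
- **(II)** Street [S2, Theorem 2.14] proved the stronger statement announced in [SS, Section 3.2]. It gains one derivative and requires $s_0>1$.
- **(III)** Street and Yao [SY, Section 9] lowered this to $s_0>0$; see also [Y, Theorem 8], where log-Lipschitz vector fields are allowed. To our knowledge this is the best previous quantitative result. The qualitative theorem of [SY] reaches lower orders, but its constants depend on an initial chart [SY, Section 1.3].

The earlier quantitative constructions begin with canonical coordinates. These degenerate at negative order.

**Example 1.1.** On $\mathbb R^2$, let $X_1=\partial_x+g(y)\partial_y$ and $X_2=\partial_y$, where $g(y)=\lambda^{-3/4}\sin\lambda y$ and $\lambda\ge1$. Then $[X_2,X_1]=(X_2g)X_2$. The coefficient $X_2g$ has supremum $\kappa=\lambda^{1/4}$, so (I)–(III) give nothing uniform in $\lambda$. Indeed, the $t_2$-derivative of $e^{t_1X_1+t_2X_2}0$ at $(t_1,0)$ has length $(e^{\kappa t_1}-1)/(\kappa t_1)$. However, $g$ is uniformly Hölder of order $3/4$, and Theorem 3.2 applies uniformly with $s_0=-1/4$.

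Our construction begins at a scale so small that good charts exist for trivial reasons. We glue these charts into larger ones, at the cost of multiplying their error by a constant. A Poincaré lemma then replaces the error by one that depends only on the commutators. Nothing accumulates, so the initial scale disappears from the estimates.

This is in the spirit of Anderson's harmonic radius estimates [A], although we do not pass to a limiting manifold. Higher regularity comes from a final elliptic change of variables, as in [Ma, DK, S2, SY]. The counterexample uses the averaging of oscillatory differential equations [KJ], which also underlies the failure of Young integration at exponent $1/2$ and the pure area paths of rough path theory [L]. Bounds on holonomy around small loops play a similar role to that of Theorem 3.7 in two-dimensional gauge theory [CS].

## 2. Function Spaces

### 2.1. Function spaces on Euclidean space

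Let $B^n(r)=\{t\in\mathbb R^n:|t|<r\}$. For $\sigma\in\mathbb R$, let $\mathscr C^\sigma$ be the Besov space $B^\sigma_{\infty,\infty}$ on a ball or a torus. For $\sigma>0$ this is the Zygmund space used in [SS], and for $0<\sigma<1$ it is the Hölder space $C^{0,\sigma}$. We have $L^\infty\subset\mathscr C^0$ and $\|f\|_{\mathscr C^{\sigma+1}}\approx\|f\|_{\mathscr C^\sigma}+\|\nabla f\|_{\mathscr C^\sigma}$. We use the following known facts.

- **(F1)** Multiplication is bounded $\mathscr C^\sigma\times\mathscr C^{\sigma'}\to\mathscr C^{\sigma'}$ if $-\sigma<\sigma'\le\sigma$ [T1, Sections 2.8.2 and 3.3.2].
- **(F2)** On a ball there is a linear operator $P$ on forms, lowering degree by one and bounded $\mathscr C^\sigma\to\mathscr C^{\sigma+1}$ for every $\sigma$, with the following properties. For 1-forms, $\omega=dP\omega+Pd\omega$. For functions, $f-Pdf$ is constant [CM, Corollary 3.4 and Remark 3.5].
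- **(F3)** On a ball, $\Delta:\mathscr C^{\sigma+2}\to\mathscr C^\sigma$ has a bounded right inverse (extend, then convolve with the fundamental solution). On a torus, the operators $\partial_i\partial_j\Delta^{-1}$ are bounded on every $\mathscr C^\sigma$ [T1].
- **(F4)** Let $0<\beta<1$. Suppose that $|\langle g,\phi\rangle|\le D\lambda^{n+1+\beta}\sup|\nabla^2\phi|$ whenever the test function $\phi$ is supported in a closed coordinate cube of side $\lambda$ in $B^n(1)$. Then $\|g\|_{\mathscr C^{\beta-1}(B^n(1/2))}\le C_{n,\beta}D$. This follows from the characterization by local means [T2, Section 1.4].

Let $1/2<\beta<1$. By (F1), elements of $\mathscr C^{\beta-1}$ can be paired with compactly supported $C^{0,\beta}$ densities. They can therefore be composed with $C^{1,\beta}$ diffeomorphisms; compare [SY, Lemma 4.1]. The product and chain rules hold for $C^{0,\beta}$ functions and vector fields. To see this, mollify and apply (F1) with an exponent in $(1/2,\beta)$. We use these rules freely.

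### 2.2. Function spaces on manifolds

Let $X=(X_1,\dots,X_q)$ be locally log-Lipschitz vector fields on a $C^2$ manifold $M$. This includes $C^1$ vector fields. Such fields are locally $C^{0,\alpha}$ for every $\alpha<1$. By Osgood's theorem, their differential equations have unique solutions, which depend continuously on the data. None of our constants depend on this initial regularity.

A curve has *control* $a\in L^\infty$ if $\gamma'=\sum a_jX_j(\gamma)$, and then its *length* is $\int|a|$. The ball $B_X(x,\delta)$ consists of the endpoints of curves starting at $x$ with length less than $\delta$.

Let $U\subseteq M$ be open, and let $\rho(x,y)$ be the infimum of the lengths of curves in $U$ from $x$ to $y$. For $0<s\le1$, following [SS, Section 2.2], put
$$\|f\|_{C_X^{0,s}(U)}=\sup|f|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\rho(x,y)^s},$$
$$\|f\|_{\mathscr C_X^s(U)}=\|f\|_{C_X^{0,s/2}(U)}+\sup h^{-s}\,|f(\gamma(2h))-2f(\gamma(h))+f(\gamma(0))|.$$
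The last supremum is over $h>0$ and curves $\gamma:[0,2h]\to U$ whose controls satisfy $\sum_j\|a_j\|^2_{C^{0,s/2}}<1$. For $m\in\mathbb N$, put $\|f\|_{\mathscr C_X^{m+s}}=\sum_{|\alpha|\le m}\|X^\alpha f\|_{\mathscr C_X^s}$. Here $X^\alpha$ ranges over words in the vector fields, and derivatives are taken along flows.

For nonpositive orders we imitate the Euclidean description of $\mathscr C^s$ in terms of derivatives of $\mathscr C^{s+1}$ functions.

**Definition 2.1.** For $-1<s<0$, let
$$\|f\|_{\mathscr C_X^s(U)}=\inf\Big\{\|f_0\|_{L^\infty(U)}+\sum_l\|f_l\|_{C_X^{0,s+1}(U)}\;:\;f=f_0+\sum_lX_lf_l\Big\}.$$
Here $f_1,\dots,f_q$ are locally Hölder continuous and the identity holds in the sense of distributions. For $s=0$, use the same formula with $\|f_l\|_{\mathscr C_X^1(U)}+\|f_l\|_{C_X^{0,3/4}(U)}$ as the norm of $f_l$.

The extra Hölder term at $s=0$ does not change the corresponding space on a Euclidean ball. All these norms are invariant under $C^2$ diffeomorphisms. Since $\|f\|_{C_X^{0,\alpha}}\le3\|f\|_{C_X^{0,\alpha'}}$ for $\alpha\le\alpha'$, we have
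$$\|f\|_{\mathscr C_X^{\beta-1}}\le3\|f\|_{\mathscr C_X^s}\qquad\text{if }0<\beta\le\min\{s+1,3/4\}. \tag{2.1}$$
Also, $\|f\|_{\mathscr C_X^s}\le\|f\|_{L^\infty}$ for $s\le0$.

## 3. Main Results

Let $X_1,\dots,X_q$ be locally log-Lipschitz vector fields which span the tangent spaces of an $n$-dimensional $C^2$ manifold $M$. In the setting of [SS], where the fields need not span, one takes $M$ to be the ball in the leaf supplied by [SS, Proposition 3.1].

Fix $x_0\in M$ and $\xi,\zeta\in(0,1]$. Write $X_{J_0}=(X_1,\dots,X_n)$ and $t\cdot X=t_1X_1+\dots+t_nX_n$. Let $U$ be the interior of $B_{X_{J_0}}(x_0,\xi)$, and abbreviate
$$\|f\|_s=\|f\|_{\mathscr C^s_{X_{J_0}}(U)}.$$
Assume that (1.1) holds on $U$ in the sense of distributions. The remaining hypotheses are those of [SS].

- The vectors $X_1(x_0),\dots,X_n(x_0)$ form a basis, and for all $j_1,\dots,j_n$,
$$\left|\frac{X_{j_1}\wedge\dots\wedge X_{j_n}}{X_1\wedge\dots\wedge X_n}(x_0)\right|\le\zeta^{-1}. \tag{3.1}$$
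- The number $\eta>0$ is such that $e^{t\cdot X}x_0$ exists for $|t|<\eta$.
- The number $\delta_0>0$ has the following property. Suppose that $0<\delta\le\delta_0$, that $X_1(z),\dots,X_n(z)$ are independent, and that $e^{t\cdot X}z$ exists in $B_{X_{J_0}}(x_0,\xi)$ for all $|t|<\delta$. Then $e^{t\cdot X}z\ne z$ for $0<|t|<\delta$.

Fix $s_0>-1/2$.

**Definition 3.1.** Let $s\ge s_0$. A constant is *$\{s\}$-admissible* if it depends only on $s$, $s_0$, $q$, positive lower bounds for $\zeta,\xi,\eta,\delta_0$, and an upper bound for the norms $\|c_{ij}^k\|_s$. Whenever we use such a constant, these norms are assumed finite. The notation $\lesssim_{\{s\}}$ indicates an inequality up to such a constant.

**Theorem 3.2 (The Quantitative Theorem for $s_0>-1/2$).** *Suppose that $\|c_{ij}^k\|_{s_0}<\infty$ for all $i,j,k$. There are $\{s_0\}$-admissible constants $\chi,\xi_1,\xi_2\in(0,\xi]$ and $K\ge1$, and a map $\Phi:B^n(1)\to M$, with the following properties.*

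- **(a)** *The fields $X_1,\dots,X_n$ are independent on $B_{X_{J_0}}(x_0,\chi)$. There, the quotients in (3.1) have absolute value $\lesssim_{\{s_0\}}1$.*
- **(b)** *The balls $B_{X_{J_0}}(x_0,\chi')$ are open for $0<\chi'\le\chi$.*
- **(c)** *$\Phi$ is a $C^1$ diffeomorphism onto an open set, and $\Phi(0)=x_0$.*
- **(d)** *$B_X(x_0,\xi_2)\subseteq B_{X_{J_0}}(x_0,\xi_1)\subseteq\Phi(B^n(1))\subseteq B_{X_{J_0}}(x_0,\chi)$.*

*Put $Y_j=\Phi^*X_j$, and regard $Y_{J_0}$ and $\nabla$ as columns.*

- **(e)** *$Y_{J_0}=K(I+A)\nabla$, where $A(0)=0$ and $\sup\|A\|\le1/2$.*
- **(f)** *For every $s\ge s_0$ and $1\le j\le q$,*
$$\|Y_j\|_{\mathscr C^{s+1}(B^n(1))}\lesssim_{\{s\}}1.$$

**Remark 3.3.** A single chart serves for every $s$. If the $X_j$ are $C^1$ and (f) applies with some $s>0$, then $d\Phi\,Y_j=X_j\circ\Phi$ shows that $\Phi$ is $C^2$. The comparisons of intrinsic and Euclidean norms in [SS, Propositions 8.6 and 8.12] then apply to it. Unlike the constant $\chi$ of [SS], ours depends on $\eta$, but it does not depend on $\sup|c_{ij}^k|$.

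The case $s_0=0$ gives the following.

**Corollary 3.4.** *If the $c_{ij}^k$ are merely bounded, then (a)–(e) hold and $\|Y_j\|_{\mathscr C^1}\le C$. All constants depend only on $q,\zeta,\xi,\eta,\delta_0$, and $\max\|c_{ij}^k\|_{L^\infty(U)}$.*

### 3.1. More on the assumptions

The range of $s_0$ cannot be enlarged.

**Theorem 3.5.** *For every integer $k\ge1$ there are smooth, divergence free vector fields $X_1,X_2,X_3$ on $\mathbb R^3$ with the following properties.*

- *$\det(X_1|X_2|X_3)=1$, and $\eta$ and $\delta_0$ may be taken arbitrarily large.*
- *The coefficients in (1.1) have $\mathscr C_X^{-1/2}(\mathbb R^3)$ norm at most $1/k$.*
- *The Lebesgue measure of $B_X(0,1/k)$ is at least $k$.*

*Consequently, Theorem 3.2 is false for every $s_0\in(-1,-1/2]$, even if (f) is omitted.*

In the new range $-1/2<s<0$, the bound on the coefficients is necessary, up to shrinking the ball.

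**Proposition 3.6.** *Let $-1/2<s<0$. Suppose that $\Phi$ satisfies (c) and (e) for some $K\ge1$, and that $\|Y_j\|_{\mathscr C^{s+1}}\le D$ for all $j$. Then there are $\xi>0$ and $C$, depending only on $s,q,D$, such that (1.1) holds on $U$ with $\|c_{ij}^k\|_s\le C$.*

### 3.2. Below the threshold

Suppose that $q=n$, and define the $\mathbb R^n$-valued 1-form $\theta$ by $\theta(X_j)=e_j$. For $0<\beta<1$, put
$$\Gamma_\beta(\xi)=\sup_\gamma\frac{\big|\int_\gamma\theta\big|}{\operatorname{length}(\gamma)^{1+\beta}},$$
where $\gamma$ ranges over nonconstant closed curves in $B_X(x_0,\xi)$. The next theorem needs no hypothesis on the $c_{ij}^k$ or on $\delta_0$.

**Theorem 3.7.** *Let $q=n$ and $0<\beta<1$. If $\Gamma_\beta(\xi)<\infty$, then there is a $C^2$ map $\Phi$ such that (a)–(e) hold and*
$$\|Y_j\|_{C^{0,\beta}(B^n(1))}\le C.$$
*All constants depend only on $n,\beta,\xi,\eta$, and an upper bound for $\Gamma_\beta(\xi)$. Conversely, if such a map exists, then $\Gamma_\beta(\xi_1)$ is bounded in terms of $n,\beta,C$.*

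### 3.3. Densities

The volume estimate of [SS, Corollary 6.6] extends to the same range of $s_0$.

**Corollary 3.8.** *In the setting of Theorem 3.2, let $\nu$ be a positive, locally log-Lipschitz density on $U$. Suppose that $\mathcal L_{X_j}\nu=g_j\nu$ with $\|g_j\|_{s_0}<\infty$ for $j\le n$. Then*
$$\nu(B_X(x_0,\xi_2))\approx\nu(X_1,\dots,X_n)(x_0).$$
*The constants are $\{s_0\}$-admissible, except that they also depend on the $\|g_j\|_{s_0}$.*

By Theorem 3.5, this too fails for $s_0=-1/2$, even when $g_j=0$.

## 4. Proofs

Sections 4.1–4.3 construct a chart from a condition (H), for an arbitrary exponent $\beta\in(0,1)$. In those sections, unspecified constants depend only on $n$ and $\beta$. We then verify (H) under the hypotheses of Theorems 3.2 and 3.7. The counterexample comes last.

Let $N\subseteq M$ be the open set where $X_1,\dots,X_n$ are independent. On $N$, define $\theta$ by $\theta(X_j)=e_j$ for $j\le n$. Let $\operatorname{dist}$ be the length distance on $N$ associated with $|\theta|$. It induces the manifold topology. Write
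$$X_k=\sum_{l=1}^nb_k^lX_l,\qquad 1\le k\le q,$$
and put $|b|=\max|b_k^l|$. By Cramer's rule and (3.1), $|b(x_0)|\le\zeta^{-1}$. Define
$$W=\{x\in N:\operatorname{dist}(x_0,x)<\xi,\ |b(x)-b(x_0)|<1\}.$$
This is an open subset of $U$. For $x\in W$, let $R(x)>0$ be the supremum of those $R$ for which $\{\operatorname{dist}(x,\cdot)\le R\}$ is a compact subset of $W$. Then $R(y)\ge R(x)-\operatorname{dist}(x,y)$.

### 4.1. Patches

Let $Q\subset\mathbb R^n$ be bounded, open, and convex, and let $r>0$. An *$r$-patch on $Q$* is a $C^2$ map $\psi:Q\to N$, considered together with the form
$$\vartheta=r^{-1}\psi^*\theta=(I+E(t))\,dt.$$
Its *defect* is $\|E\|_{C^{0,\beta}(Q)}$, computed with the operator norm on matrices. If $\sup\|E\|<1$, then $\psi$ is a local diffeomorphism, and the fields $Z_j=\psi^*(rX_j)$, $j\le n$, are dual to $\vartheta$. We do not require patches to be injective.

The map $\psi(\lambda\,\cdot)$ is a $\lambda r$-patch on $\lambda^{-1}Q$. Its defect is at most $\max\{1,\lambda^\beta\}$ times that of $\psi$.

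An *$r$-patch at $x$* is an $r$-patch on $B^n(1)$ with $\psi(0)=x$. For such a patch, put
$$\operatorname{curl}(\psi)=\|d\vartheta\|_{\mathscr C^{\beta-1}(B^n(1/2))}.$$
If its defect is at most $1/2$, then its image lies within distance $3r/2$ of $x$.

**Lemma 4.1.** *Let $\psi:Q\to N$ and $\psi':Q'\to N$ be $r$-patches with $\|E\|,\|E'\|\le\epsilon\le1/3$ pointwise, and suppose that $\psi(z)=\psi'(z')$. Let $V\subseteq Q$ be a convex open neighborhood of $z$. Assume that for each $v\in V$, the closed ball with center $z'+v-z$ and radius $3\epsilon|v-z|$ lies in $Q'$. Then there is a $C^2$ map $T:V\to Q'$ such that*
$$T(z)=z',\qquad\psi'\circ T=\psi,\qquad dT=(I+E'\circ T)^{-1}(I+E).$$
*In particular, $\|dT-I\|\le3\epsilon$.*

*Proof.* For $v\in V$, solve
$$\dot w(\tau)=(I+E'(w(\tau)))^{-1}\big(I+E(z+\tau(v-z))\big)(v-z),\qquad w(0)=z'.$$
The matrix on the right differs from $I$ by at most $2\epsilon/(1-\epsilon)\le3\epsilon$. Hence $w$ remains in the convex hull of $z'$ and the given ball. This is a compact subset of $Q'$, so $w$ exists up to $\tau=1$. Put $T(v)=w(1)$.

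The curves $\psi'(w(\tau))$ and $\psi(z+\tau(v-z))$ have the same control and initial point, so they coincide. Thus $\psi'\circ T=\psi$. Since $T$ is continuous and $\psi'$ is a local $C^2$ diffeomorphism, $T$ is $C^2$. Pulling back $\theta$ gives the formula for $dT$. ∎

**Lemma 4.2 (Gluing).** *There are $\epsilon_1,C_1,L_1>0$ with the following property. Suppose that every point within distance $L_1r$ of $x$ has an $r$-patch of defect at most $\epsilon\le\epsilon_1$. Then there is an $8r$-patch at $x$ of defect at most $C_1\epsilon$.*

*Proof.* Write $Q(h)=\prod_i(-h_i,h_i)$. First restrict all the patches to $Q(h)$ with $h_i=n^{-1/2}$. We enlarge this box in a bounded number of steps. Throughout, the $h_i$ are bounded above and below in terms of $n$.

Suppose that every point within distance $h_1r$ of $p$ is the image of $0$ under an $r$-patch on $Q(h)$ of defect at most $\epsilon$. Let $\psi_0$ be such a patch for $p$, and put $z_\pm=\pm h_1e_1/2$. Translate the patches for the points $\psi_0(z_\pm)$ to obtain patches $\psi_\pm$ on $z_\pm+Q(h)$ with $\psi_\pm(z_\pm)=\psi_0(z_\pm)$. Put
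$$h_1'=\tfrac32h_1,\qquad h_i'=\big(1-\tfrac1{6n}\big)h_i\quad(i>1),$$
$$V_\pm=\{t\in Q(h'):h_1/4<\pm t_1<3h_1/4\}.$$
If $\epsilon$ is small, Lemma 4.1 gives maps $T_\pm:V_\pm\to z_\pm+Q(h)$ with $\psi_\pm\circ T_\pm=\psi_0$. The formula for $dT_\pm$ shows that $\|T_\pm-\mathrm{id}\|_{C^{1,\beta}}\le C\epsilon$.

Fix a smooth function $\phi(t_1)$ with values in $[0,1]$, equal to $1$ for $|t_1|\le3h_1/8$ and to $0$ for $|t_1|\ge5h_1/8$. On $Q(h')$, define
$$\psi(t)=\begin{cases}\psi_0(t),&|t_1|<3h_1/8,\\ \psi_\pm\big(t+\phi(t_1)(T_\pm(t)-t)\big),&t\in V_\pm,\\ \psi_\pm(t),&\pm t_1>5h_1/8.\end{cases}$$
The middle expression makes sense by convexity, and the definitions agree on overlaps. The defect is at most $C\epsilon$ on each of these overlapping slabs, and hence on $Q(h')$. Also $\psi(0)=p$.

Perform this step in each coordinate direction in turn. One round multiplies every $h_i$ by at least $\frac32(1-\frac1{6n})^{n-1}\ge\frac54$. After a bounded number of rounds, the box contains $B^n(8)$. Each step multiplies the defect by a constant, and reduces the radius of the ball of available centers by a bounded multiple of $r$. Choose $\epsilon_1$ and $L_1$ accordingly, and rescale the final patch. ∎

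**Lemma 4.3 (Improvement).** *There are $\epsilon_2\in(0,1/2]$ and $C_2$ with the following property. Let $\psi$ be an $r$-patch at $x$ with defect at most $\epsilon_2$ and $\operatorname{curl}(\psi)\le\kappa$, where $0<\kappa\le\epsilon_2$. Then there is an $r/4$-patch at $x$ of defect at most $C_2\kappa$.*

*Proof.* By (F2), on $B^n(1/2)$ we can write
$$\vartheta=dF+\omega,\qquad F(0)=0,\qquad\|\omega\|_{C^{0,\beta}}\le C\kappa,$$
where $F=P\vartheta-P\vartheta(0)$. On this ball $\vartheta\in C^{0,\alpha}$ for every $\alpha<1$, so $F\in C^{1,\alpha}$ for every $\alpha<1$. Thus $F$ can be approximated in $C^{1,\beta}$ by smooth maps. After doubling $C$ and changing $\omega$, we may assume that $F$ is smooth.

If $\epsilon_2$ is small, then $\|dF-I\|_{C^{0,\beta}}\le1/4$. Hence $F$ is injective and its image contains $B^n(1/4)$. On that ball its inverse $G$ has bounded $C^{1,\beta}$ norm. Since $G^*\vartheta=dt+G^*\omega$, the map $t\mapsto\psi(G(t/4))$ is the required patch. ∎

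### 4.2. An induction on scales

The following condition involves a constant $\Lambda\ge1$.

**(H)** If $\Lambda r^\beta\le1$, and $\psi$ is an $r$-patch at a point, with image in $W$ and defect at most $1/2$, then
$$\operatorname{curl}(\psi)+\|b\circ\psi-b(\psi(0))\|_{C^{0,\beta}(B^n(1/2))}\le\Lambda r^\beta.$$

**Proposition 4.4.** *There are $\epsilon_0,C_0>0$ and $L\ge7$ with the following property. Assume (H). If $x\in W$, $Lr\le R(x)$, and $\Lambda r^\beta\le\epsilon_0$, then there is an $r$-patch at $x$ of defect at most $C_0\Lambda r^\beta$.*

*Proof.* Put $C_0=4C_2$ and $L=L_1+7$. Choose $\epsilon_0$ so that $C_0\epsilon_0\le\epsilon_1$ and $\max\{4,C_0C_1\}\epsilon_0\le\epsilon_2$. Let
$$r_k=2^{-k}r,\qquad D_k=\{\operatorname{dist}(x,\cdot)\le L_1(r-r_k)\}.$$
We prove by downward induction on $k$ that every point of $D_k$ has an $r_k$-patch of defect at most $C_0\Lambda r_k^\beta$. The case $k=0$ is the proposition.

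All the $D_k$ lie in one compact set, which we cover by finitely many coordinate charts. In such a chart, the map $t\mapsto p+r_k\sum_{j\le n}t_jX_j(p)$ is an $r_k$-patch at $p$ for large $k$. For fixed $\alpha\in(\beta,1)$, its defect is at most $C'r_k^\alpha$. The constant $C'$ depends on the charts and the vector fields, but not on $k$ or $p$. The assertion therefore holds for all sufficiently large $k$.

Assume it for $k+1$, and let $p\in D_k$. Every point within distance $L_1r_{k+1}$ of $p$ lies in $D_{k+1}$. Lemma 4.2 gives a $4r_k$-patch at $p$ of defect at most $C_1C_0\epsilon_0\le\epsilon_2$. Its image lies within distance $(L_1+6)r$ of $x$, and hence in $W$. By (H), its curl is at most $4\Lambda r_k^\beta\le\epsilon_2$. Lemma 4.3 now gives an $r_k$-patch at $p$ of defect at most $4C_2\Lambda r_k^\beta$. ∎

### 4.3. The roles of $\eta$ and $\delta_0$

To apply Proposition 4.4, we need a lower bound for $R(x_0)$.

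**Proposition 4.5.** *Assume (H). Then $R(x_0)\ge R_0$, where $R_0\in(0,\xi]$ depends only on $n,\beta,\Lambda,\xi,\eta$.*

*Proof.* Choose $R_0\le\frac12\min\{\xi,\eta\}$ so that $\mu=(\Lambda R_0^\beta)^{1/2}$ is sufficiently small in terms of $n$ and $\beta$. Suppose that $R=R(x_0)<R_0$. We claim that every $y$ with $R/2\le\operatorname{dist}(x_0,y)<R$ satisfies
$$|b(y)-b(x_0)|\le\tfrac12,\qquad y\in\mathcal K:=\{e^{t\cdot X}x_0:|t|\le2R\}. \tag{4.1}$$

Assume the claim for the moment. The set $\mathcal K$ is compact in $M$. Let $p$ be a limit in $M$ of such points $y$. Since $b(y)$ is bounded, all the $X_k(p)$ lie in the span of $X_1(p),\dots,X_n(p)$. Hence $p\in N$, and then $p\in W$ by continuity. It follows that $\{\operatorname{dist}(x_0,\cdot)\le R\}$ is a compact subset of $W$. Because $\operatorname{dist}$ is a length distance and $W$ is locally compact, the same holds for a slightly larger radius. This contradicts the definition of $R$.

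We prove (4.1) in three steps. Put $\ell=\operatorname{dist}(x_0,y)$.

*Step 1: a chain of patches.* By compactness, there is a minimizing curve $\gamma:[R-\ell,R]\to W$ from $y$ to $x_0$, with control $a$ satisfying $|a|=1$. We have $R(\gamma(\tau))\ge\tau$.

Put $\lambda_0=1/(100L)$. Since $R/(R-\ell)\ge2$, there is a geometric progression
$$R-\ell=\tau_0<\tau_1<\dots<\tau_m=R$$
with ratio between $1+\lambda_0/4$ and $1+\lambda_0$. Put
$$I_k=[\tau_k,\tau_{k+1}],\qquad r_k=\tau_k/L,\qquad\varepsilon_k=C_0\Lambda\tau_k^\beta.$$
Then $r_k/400\le|I_k|\le r_k/100$ and $\sum_k\varepsilon_k^{1/2}\le C\mu$. Proposition 4.4 gives an $r_k$-patch $\psi_k$ at $\gamma(\tau_k)$, with image in $W$ and defect at most $\varepsilon_k$. Let $\Psi_k=\psi_k(\cdot/r_k)$, a $1$-patch on $B^n(r_k)$.

We shall use the following observation. A curve with control $a'$, where $|a'|\le2$, starting at $\Psi_k(z)$ with $|z|\le r_k/50$, exists for time $3r_k/100$. During that time it is the image under $\Psi_k$ of a curve in $B^n(r_k/8)$ which starts at $z$ and has velocity $a'+O(\varepsilon_k)$. This follows by solving the equation in the patch.

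In particular, (H) gives $|b(\gamma(\tau_{k+1}))-b(\gamma(\tau_k))|\le\Lambda r_k^\beta$. The sum of these bounds is at most $C\mu^2$. This proves the first part of (4.1).

*Step 2: the direction of $\gamma$ is nearly constant.* Let $w_k$ be the mean of $a$ over $I_k$. For $k\le m-2$, let $\bar a$ be its mean over $I=I_k\cup I_{k+1}$.

Lift $\gamma|_I$ through $\Psi_k$, starting at $0$. The lift ends at $|I|(\bar a+O(\varepsilon_k))$. The image of the segment joining its endpoints has length at least $|I|$, because $\gamma$ is minimizing. Thus $|\bar a|\ge1-C\varepsilon_k$, and
$$\frac1{|I|}\int_I|a-\bar a|^2=1-|\bar a|^2\le C\varepsilon_k.$$
Consequently $|w_{k+1}-w_k|\le C\varepsilon_k^{1/2}$. Summing, we obtain
$$|w_k-w_0|\le C\mu\qquad(0\le k<m). \tag{4.2}$$

*Step 3: an integral curve from $y$ to $x_0$.* Let $|w-w_0|\le\lambda_0$. We show by induction that
$$e^{(\tau_k-\tau_0)w\cdot X}y=\Psi_k(z_k(w)),$$
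where $z_k$ is continuous and
$$|z_k(w)-(\tau_k-\tau_0)(w-w_0)|\le\lambda_0(\tau_k-\tau_0). \tag{4.3}$$
For $k=0$, take $z_0=0$.

Given (4.3), we have $|z_k|\le2\lambda_0\tau_k=r_k/50$. By the observation in Step 1, the integral curve continues over $I_k$. Its lift, and that of $\gamma|_{I_k}$, end respectively at points
$$z=z_k+|I_k|(w+O(\varepsilon_k)),\qquad p=|I_k|(w_k+O(\varepsilon_k))$$
of $B^n(r_k/8)$. Since $\Psi_k(p)=\Psi_{k+1}(0)$, Lemma 4.1 gives a map $T$ on $B^n(r_k/8)$ with $T(p)=0$ and $\Psi_{k+1}\circ T=\Psi_k$. This map does not depend on $w$. Put $z_{k+1}=T(z)$. By (4.2),
$$z_{k+1}=z-p+O(\varepsilon_{k+1}r_k)=z_k+|I_k|\big(w-w_0+O(\mu)\big).$$
For small $\mu$, this proves (4.3) for $k+1$.

By (4.3) with $k=m$, the continuous map $w\mapsto w-z_m(w)/\ell$ sends the ball $|w-w_0|\le\lambda_0$ into itself. Brouwer's theorem gives $w$ with $z_m(w)=0$. Thus $e^{\ell w\cdot X}y=x_0$, and so $y=e^{-\ell w\cdot X}x_0\in\mathcal K$. ∎

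Put $\chi=R_0/2$. Consider a curve from $x_0$, controlled by $X_{J_0}$, of length less than $\chi$. While it remains in $N$, it lies in the compact set $\{\operatorname{dist}(x_0,\cdot)\le\chi\}$. It therefore never leaves $N$. Hence
$$B_{X_{J_0}}(x_0,\chi')=\{\operatorname{dist}(x_0,\cdot)<\chi'\}\subseteq W\qquad(0<\chi'\le\chi).$$
The quotients in (3.1) are minors of $b$, and $|b|\le1+\zeta^{-1}$ on $W$. Thus (H) implies conclusions (a) and (b).

**Proposition 4.6.** *Assume (H), and let $0<\epsilon\le1/5$. There is $r\le1$, depending only on $n,\beta,\Lambda,\xi,\eta,\delta_0,\epsilon$, and an $r$-patch $\psi$ at $x_0$ such that:*

- *the defect of $\psi$ is at most $\epsilon$, and its image lies in $B_{X_{J_0}}(x_0,\chi)$;*
- *$\|b\circ\psi-b(x_0)\|_{C^{0,\beta}(B^n(1/2))}\le1$;*
- *$\psi$ is injective on $B^n(1/10)$.*

*Proof.* Take $r\le\min\{\chi/L,\delta_0\}$ with $\Lambda r^\beta\le\min\{\epsilon_0,\epsilon/C_0\}$. The first two properties follow from Propositions 4.4 and 4.5 and from (H).

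For injectivity we follow the argument of [TW, S1, SS], with Brouwer's theorem in place of the inverse function theorem. Let $z,z'\in B^n(1/10)$ satisfy $\psi(z)=\psi(z')=p$. Since $\|(I+E)^{-1}-I\|\le1/4$, the point $e^{v\cdot Z}z$ exists in $B^n(1)$ for $|v|\le1/2$, and
$$|e^{v\cdot Z}z-z-v|\le|v|/4.$$
The map $v\mapsto v+z'-e^{v\cdot Z}z$ therefore sends the ball $|v|\le2/5$ into itself. At a fixed point we have $e^{v\cdot Z}z=z'$, and so $e^{rv\cdot X}p=p$. The definition of $\delta_0$, applied with $\delta=r/2$, gives $v=0$. Hence $z=z'$. ∎

### 4.4. Proof of the main result

Put $\beta=\min\{s_0+1,3/4\}$, so that $\beta>1/2$. Let $D$ be an upper bound for the norms $\|c_{ij}^k\|_{\beta-1}$. The constants used to construct $\Phi$ will depend only on $\beta,q,\zeta,\xi,\eta,\delta_0,D$. By (2.1), they are $\{s\}$-admissible for every $s\ge s_0$.

#### 4.4.1. Verification of (H)

For $i,l\le n$ and $k\le q$, put $\hat c_{ik}^l=\sum_{m=1}^qc_{ik}^mb_m^l$. Then $[X_i,X_k]=\sum_{l\le n}\hat c_{ik}^lX_l$ on $W$. Expanding $X_k$ in the frame $X_{J_0}$, and using duality, we obtain
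$$X_ib_k^l=\hat c_{ik}^l-\sum_{m=1}^nb_k^m\hat c_{im}^l,\qquad d\theta^l=-\sum_{i<j\le n}\hat c_{ij}^l\,\theta^i\wedge\theta^j. \tag{4.4}$$

**Lemma 4.7.** *Condition (H) holds with $\Lambda$ depending only on $\beta,q,\zeta,D$.*

*Proof.* Let $\psi$ be a patch as in (H), so that $r\le1$. All Euclidean norms in this proof are taken on $B^n(1/2)$. If $f=f_0+\sum_{l\le n}X_lf_l$, then
$$r\,f\circ\psi=r\,f_0\circ\psi+\sum_{l\le n}Z_l\big(f_l\circ\psi-f_l(\psi(0))\big).$$
The image of the segment from $t$ to $t'$ lies in $U$ and has length at most $\frac32r|t-t'|$. Also, the coefficients of $Z_l$ are bounded in $C^{0,\beta}$. Since $\beta-1>-\beta$, (F1) gives
$$\|r\,f\circ\psi\|_{\mathscr C^{\beta-1}}\le Cr^\beta\|f\|_{\beta-1}. \tag{4.5}$$

Put $\mathfrak b=\|b\circ\psi-b(\psi(0))\|_{C^{0,\beta}}$. This is finite because $b$ is locally log-Lipschitz. Since $|b|\le1+\zeta^{-1}$, every monomial of degree at most two in the entries of $b\circ\psi$ has $C^{0,\beta}$ norm at most $C(1+\mathfrak b)$.

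Pull back (4.4), and apply (F1) and (4.5). This gives
$$\|d\vartheta\|_{\mathscr C^{\beta-1}}+\|\nabla(b\circ\psi)\|_{\mathscr C^{\beta-1}}\le CDr^\beta(1+\mathfrak b).$$
By (F2), it follows that
$$\operatorname{curl}(\psi)+\mathfrak b\le C_3Dr^\beta(1+\mathfrak b).$$
Take $\Lambda=1+2C_3D$. If $\Lambda r^\beta\le1$, the last inequality first gives $\mathfrak b\le1$, and then gives (H). ∎

#### 4.4.2. Three linear estimates

**Lemma 4.8.** *Let $1/2<\beta<1$. Suppose that the coefficients of $Z_j-\partial_j$, $j\le n$, have $C^{0,\beta}(B^n(1))$ norm at most $\epsilon$. Then $\mathcal P=\sum_jZ_j^2$ satisfies*
$$\|\mathcal P-\Delta\|_{\mathscr C^{\beta+1}\to\mathscr C^{\beta-1}}\le C\epsilon.$$
*If $\epsilon$ is sufficiently small, $\mathcal P$ has a right inverse of norm at most $C$. The constants depend only on $n$ and $\beta$.*

*Proof.* The estimate follows from (F1). The right inverse is obtained from the one in (F3) by a Neumann series. ∎

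For the next two lemmas, let $\Omega$ be a ball and $\sigma>1/2$. Let $V_j=\sum_ka_{jk}\partial_k$, $j\le n$, where $a\in\mathscr C^\sigma(\Omega)$ and $\sup\|a-I\|\le1/2$. Constants may depend on $n$, the exponents, the balls, and $\|a\|_{\mathscr C^\sigma}$. For $v=(v_1,\dots,v_n)$, put
$$\mathcal D_av=\Big(\sum_jV_jv_j,\ (V_iv_j-V_jv_i)_{i<j}\Big).$$

**Lemma 4.9.** *Let $\sigma-1\le\sigma'\le\sigma$. If $v\in\mathscr C^\sigma(\Omega)$ and $\mathcal D_av\in\mathscr C^{\sigma'}(\Omega)$, then on every smaller concentric ball $\Omega'$,*
$$\|v\|_{\mathscr C^{\sigma'+1}(\Omega')}\le C\big(\|v\|_{\mathscr C^\sigma(\Omega)}+\|\mathcal D_av\|_{\mathscr C^{\sigma'}(\Omega)}\big).$$

*Proof.* Near a point $t_0\in\overline{\Omega'}$, substitute $t=t_0+\lambda a(t_0)^\top y$ and multiply the vector fields by $\lambda$. The new coefficient matrix, again denoted by $a$, satisfies $\|a-I\|_{\mathscr C^\sigma(B^n(2))}\le C\lambda^{1/2}$.

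Choose cutoffs $\phi,\tilde\phi$ supported in $B^n(2)$, with $\phi=1$ on $B^n(1)$ and $\tilde\phi=1$ near the support of $\phi$. Regard $B^n(2)$ as a subset of a fixed torus, and put $h=\nabla(\phi v)$. Then
$$\mathcal D_I(\phi v)+Sh=g,\qquad g:=\mathcal D_a(\phi v),$$
where $S$ is multiplication by a matrix formed linearly from $\tilde\phi(a-I)$. The $\mathscr C^{\sigma'}$ norm of $g$ is bounded by the right side of the desired estimate.

For every vector-valued $w$,
$$\Delta w_j=\partial_j\sum_i\partial_iw_i+\sum_i\partial_i(\partial_iw_j-\partial_jw_i).$$
Thus $\nabla w=\mathcal M\mathcal D_Iw$, where $\mathcal M$ is bounded on every Zygmund space by (F3). Hence $(I+\mathcal MS)h=\mathcal Mg$.

By (F1), we can choose $\lambda$ so that $\mathcal MS$ has norm at most $1/2$ on both $\mathscr C^{\sigma-1}$ and $\mathscr C^{\sigma'}$. Since $h\in\mathscr C^{\sigma-1}$, it is given by the Neumann series. That series also converges in $\mathscr C^{\sigma'}$. This proves the estimate near $t_0$, and a finite covering completes the proof. ∎

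**Lemma 4.10.** *Suppose that $\varphi:\Omega\to W$ is a local $C^{1,\beta}$ diffeomorphism with $\varphi^*(rX_j)=V_j$ for $j\le n$. Then for $s>-1/2$,*
$$\|f\circ\varphi\|_{\mathscr C^{\min\{s,\sigma+1\}}(\Omega)}\le C\|f\|_s,$$
*where $C$ may also depend on $r$.*

*Proof.* Let $0<s\le1$. Under $\varphi$, a segment traversed with velocity $v$ becomes a curve with control $r(a^\top)^{-1}v$. If $|v|$ is a sufficiently small constant, this curve is allowed in the definition of $\|f\|_s$, since $a^{-1}\in C^{0,1/2}$. This bounds the second differences of $f\circ\varphi$ and proves the estimate.

If $s>1$, then $f$ has continuous derivatives along the flows of a frame, so it is $C^1$ on $W$. We have $\nabla(f\circ\varphi)=r\,a^{-1}(X_{J_0}f)\circ\varphi$. The estimate follows from (F1) by induction on $\lceil s\rceil$.

If $s\le0$, write $f=f_0+\sum_lX_lf_l$ as in Definition 2.1. The functions $f_l\circ\varphi$ are bounded in $\mathscr C^{s+1}$. For $s<0$, this holds because $\varphi$ is Lipschitz for $\rho$. For $s=0$, it is the case of order $1$ proved above. Now apply (F1) to
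$$f\circ\varphi=f_0\circ\varphi+r^{-1}\sum_lV_l(f_l\circ\varphi).$$
∎

#### 4.4.3. Construction of $\Phi$

*Proof of Theorem 3.2.* Lemma 4.7 and Section 4.3 give (a) and (b). Take $\psi$ and $r$ from Proposition 4.6, with $\epsilon$ sufficiently small in terms of $n$ and $\beta$.

By Lemma 4.8, the identity map satisfies $\|\mathcal P(\mathrm{id})\|_{\mathscr C^{\beta-1}}\le C\epsilon$. Using the right inverse, we obtain $u:B^n(1)\to\mathbb R^n$ with
$$\sum_jZ_j^2u=0,\qquad\|u-\mathrm{id}\|_{C^{1,\beta}}\le C\epsilon.$$
After composing $u$ with an affine map within $C\epsilon$ of the identity, we may also assume that $u(0)=0$ and $Z_ju(0)=e_j$.

For small $\epsilon$, the map $u$ is injective. Its inverse $G$ is defined on $B^n(1/4)$, has bounded $C^{1,\beta}$ norm, and satisfies $|G(t)|\le\frac43|t|$. On $B^n(1/4)$, put
$$\varphi=\psi\circ G,\qquad a_{jk}=(Z_ju_k)\circ G,\qquad V_j=\varphi^*(rX_j)=\sum_ka_{jk}\partial_k.$$
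Then $a(0)=I$ and $\sup\|a-I\|\le1/2$. Both $a$ and $b\circ\varphi$ are bounded in $C^{0,\beta}$. Define
$$\Phi(t)=\varphi(t/20),\qquad K=20/r,\qquad A(t)=a(t/20)-I.$$
Since $G(B^n(1/20))\subseteq B^n(1/10)$, conclusions (c) and (e) hold.

We next prove (d). The last inclusion follows from Proposition 4.6. The fields $Y_k=\sum_l(b_k^l\circ\Phi)Y_l$ are bounded by an admissible constant. Hence, for a sufficiently small admissible $\xi_1$, a curve from $x_0$ controlled by $X$ and of length less than $\xi_1$ cannot reach $\Phi(\partial B^n(1/2))$. Thus
$$B_{X_{J_0}}(x_0,\xi_1)\subseteq B_X(x_0,\xi_1)\subseteq\Phi(B^n(1/2)).$$
On this set $b$ is bounded. Rewriting a control in terms of $X_{J_0}$ therefore multiplies length by at most an admissible constant. This gives $\xi_2$.

It remains to prove (f). The equation for $u$ and the commutator relations give
$$\sum_jV_ja_{jk}=0,\qquad V_ia_{jk}-V_ja_{ik}=r\sum_l(\hat c_{ij}^l\circ\varphi)\,a_{lk}. \tag{4.6}$$
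Fix $s\ge s_0$. Suppose that $a$ and $b\circ\varphi$ have $\{s\}$-admissible bounds in $\mathscr C^\sigma$ on a ball centered at $0$, where $\beta\le\sigma<s+1$. Put $\sigma'=\min\{s,\sigma\}$, so that
$$-\sigma<\sigma-1<\sigma'\le\sigma.$$

Lemma 4.10 bounds $c_{ij}^k\circ\varphi$ in $\mathscr C^{\sigma'}$. By (F1), the right sides of (4.6) are bounded in $\mathscr C^{\sigma'}$. Lemma 4.9, applied to each column of $a$, bounds $a$ in $\mathscr C^{\sigma'+1}$ on a smaller ball. Similarly, the first identity in (4.4) bounds $\nabla(b\circ\varphi)$ in $\mathscr C^{\sigma'}$, and hence bounds $b\circ\varphi$ in $\mathscr C^{\sigma'+1}$.

We have replaced $\sigma$ by $\min\{s+1,\sigma+1\}$. Starting with $\sigma=\beta$, we reach $s+1$ in at most $\lceil s\rceil+1$ steps. Choose the successive radii between $1/4$ and $1/20$. The resulting bounds for $a$ and $b\circ\varphi$ prove (f). ∎

### 4.5. Necessity and densities

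*Proof of Proposition 3.6.* Put $\beta=s+1$. The identity $d\Phi\,Y_j=X_j\circ\Phi$ shows that $\Phi$ is locally $C^{1,\beta}$, so we may compute in this chart. Also $K\le CD$. By (F1),
$$[Y_i,Y_j]=\sum_{l\le n}\tilde c_{ij}^lY_l,\qquad\|\tilde c_{ij}^l\|_{\mathscr C^{\beta-1}}\le C.$$

For sufficiently small $\lambda=\lambda(s,q,D)$, Lemma 4.8 applies to $Z_m=\Phi(\lambda\,\cdot)^*(\lambda K^{-1}X_m)$. Thus
$$\tilde c_{ij}^l(\lambda\,\cdot)=\sum_{m\le n}Z_m(Z_mv),$$
where the $Z_mv$ are bounded in $C^{0,\beta}$.

Choose $\xi$ so that $B_{X_{J_0}}(x_0,\xi)\subseteq\Phi(B^n(\lambda))$, as in the proof of (d). Since the $Y_j$ are bounded, $\Phi^{-1}$ is Lipschitz for $\rho$. Transporting the last identity to $U$ gives the decomposition required by Definition 2.1. For $l>n$, take $c_{ij}^l=0$. ∎

*Proof of Corollary 3.8.* Let $\beta$ and $\psi$ be as in the proof of Theorem 3.2, and write $\psi^*\nu=h\,|dt|$. Then
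$$Z_j\log h=r\,g_j\circ\psi-\operatorname{div}Z_j.$$
By (2.1), (4.5), and (F1), $\nabla\log h$ is bounded in $\mathscr C^{\beta-1}(B^n(1/2))$. By (F2), on this ball
$$h\approx h(0)\approx r^n\nu(X_1,\dots,X_n)(x_0).$$
With $\delta=\min\{1/10,\xi_2/2\}$, we have
$$\psi(B^n(\delta))\subseteq B_X(x_0,\xi_2)\subseteq\psi(B^n(1/10)).$$
Since $\psi$ is injective on $B^n(1/10)$, the result follows by integration. ∎

### 4.6. Closed curves

*Proof of Theorem 3.7.* Here $N=M$, $b=I$, and $W=B_X(x_0,\xi)$. Let $\Gamma$ be an upper bound for $\Gamma_\beta(\xi)$. A closed integral curve of $t\cdot X$ in $W$, traversed in time one, gives $|t|\le\Gamma|t|^{1+\beta}$. We may therefore take $\delta_0=(1+\Gamma)^{-1/\beta}$.

We verify (H), which is trivial if $n=1$. Let $\psi$ be a patch as in (H), and let $\mathcal R\subset B^n(1)$ be a two-dimensional coordinate rectangle with sides at most $\lambda$. The curve $\psi(\partial\mathcal R)$ has length at most $6r\lambda$. Hence
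$$\Big|\int_{\partial\mathcal R}\vartheta\Big|\le36\,\Gamma r^\beta\lambda^{1+\beta}. \tag{4.7}$$

Let $\phi$ be a test function supported in a cube $\prod_i[p_i,p_i+\lambda]\subset B^n(1)$. Mollification preserves (4.7) on this cube, so in estimating $\langle d\vartheta,\phi\rangle$ we may assume that $\vartheta$ is smooth. Write $t=(t_1,t_2,t'')$ and
$$\phi(t)=\int_{p_1}^{t_1}\int_{p_2}^{t_2}\partial_1\partial_2\phi(y_1,y_2,t'')\,dy_2\,dy_1.$$
The theorems of Fubini and Stokes give
$$\int\phi\,(\partial_1\vartheta_2-\partial_2\vartheta_1)=\int\partial_1\partial_2\phi(y)\Big(\int_{\partial\mathcal R_y}\vartheta\Big)dy,$$
where $\vartheta=\sum_i\vartheta_i\,dt_i$ and $\mathcal R_y=[y_1,p_1+\lambda]\times[y_2,p_2+\lambda]\times\{y''\}$.

By (4.7), this has size at most $C\Gamma r^\beta\lambda^{n+1+\beta}\sup|\nabla^2\phi|$. The other components of $d\vartheta$ are treated in the same way. Now (F4) gives $\operatorname{curl}(\psi)\le C\Gamma r^\beta$. Thus (H) holds with $\Lambda=1+C\Gamma$, and (a) and (b) follow.

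Take $\psi$ from Proposition 4.6 with $\epsilon=1/5$, and put
$$\Phi(t)=\psi\big((I+E(0))^{-1}t/20\big),\qquad K=20/r.$$
Conclusions (c) and (e), and the bound for $Y_j$, follow from that proposition. The proof of (d) is unchanged.

For the converse, a closed curve of length $\ell$ in $B_X(x_0,\xi_1)$ has a preimage under $\Phi$ of Euclidean length at most $C'\ell$. The coefficients of $\Phi^*\theta$ are bounded in $C^{0,\beta}$. Subtracting their values at one point of the curve does not change the integral, which is therefore at most $C''\ell^{1+\beta}$. ∎

### 4.7. Failure at $s_0=-1/2$

For a smooth $2\times2$ matrix function $g$ on $\mathbb R$, let $G[g]$ be the solution of $G'=gG$ with $G(0)=I$. Given $\epsilon>0$, put
$$f_\lambda(x)=\frac\epsilon{\sqrt\lambda}\begin{pmatrix}0&\sin\lambda x\\ \cos\lambda x&0\end{pmatrix},\qquad H=\frac{\epsilon^2}2\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
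The next lemma is a special case of the averaging phenomenon in [KJ].

**Lemma 4.11.** *As $\lambda\to\infty$, $G[g+f_\lambda']$ converges to $G[g+H]$ uniformly on $[-1,1]$.*

*Proof.* For large $\lambda$, write $G[g+f_\lambda']=(I+f_\lambda)F_\lambda$. Then $F_\lambda(0)\to I$, and
$$F_\lambda'=(I+f_\lambda)^{-1}\big(g(I+f_\lambda)+f_\lambda'f_\lambda\big)F_\lambda.$$
We have $f_\lambda\to0$ uniformly. The matrix
$$f_\lambda'f_\lambda=\epsilon^2\operatorname{diag}(\cos^2\lambda x,-\sin^2\lambda x)$$
is bounded and converges weakly to $H$. Thus the $F_\lambda$ are uniformly bounded and uniformly Lipschitz on $[-1,1]$. Every uniform subsequential limit solves $F'=(g+H)F$ with $F(0)=I$. The lemma follows. ∎

*Proof of Theorem 3.5.* Consider a sum $f=\sum_{j=1}^mf_{\lambda_j}$, where $\lambda_1\ge1$ and $\lambda_{j+1}\ge4\lambda_j$. We have
$$\|f_\lambda(x)-f_\lambda(x')\|\le2\epsilon\min\{\lambda^{-1/2},\lambda^{1/2}|x-x'|\}.$$
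Summing separately over $\lambda_j|x-x'|\le1$ and $\lambda_j|x-x'|>1$, and using $\sup\|f\|\le2\epsilon$, gives
$$\|f\|_{C^{0,1/2}(\mathbb R)}\le C\epsilon.$$
The constant $C$ is absolute. Fix $\epsilon$ so that $C\epsilon\le1/k$.

Let $G=G[f']$, and denote its rows by $G_1,G_2$. On $\mathbb R_x\times\mathbb R_y^2$, put
$$X_1=\partial_x,\qquad X_2=G_1(x)\cdot\nabla_y,\qquad X_3=G_2(x)\cdot\nabla_y.$$
These fields are divergence free. Since $f'$ has trace zero, $\det G=1$.

Every field $t\cdot X$ is complete. If $t_1\ne0$, then $x$ is strictly monotone along its integral curves. If $t_1=0$ and $t\ne0$, the integral curves are lines. Hence $\eta$ and $\delta_0$ may be chosen arbitrarily.

The commutators are
$$[X_2,X_3]=0,\qquad[X_1,X_{1+i}]=\sum_{l=1}^2(X_1f_{il})X_{1+l}.$$
The distance $\rho$ dominates $|x-x'|$. The coefficients therefore have $\mathscr C_X^{-1/2}$ norm at most $1/k$, whatever the choice of $m$ and the $\lambda_j$.

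Put $h=1/(8k)$. Starting at the origin, move along $X_1$ to $x=h$ and follow $X_2$ for time $\tau$. Then move to $x=-h$, follow $X_3$ for time $\tau'$, and move along $X_1$ once more. In this way every point
$$\big(x,\ \tau G_1(h)+\tau'G_2(-h)\big),\qquad|x|,|\tau|,|\tau'|\le h,$$
is reached by a curve of length at most $7h$. Hence
$$|B_X(0,1/k)|\ge8h^3\,\big|\det(G_1(h),G_2(-h))\big|. \tag{4.8}$$

With $G[mH]$ in place of $G$, the right side of (4.8) equals $8h^3e^{m\epsilon^2h}$. Choose $m$ so that this exceeds $2k$. Now replace the $m$ copies of $H$, one at a time, by $f_{\lambda_1}',\dots,f_{\lambda_m}'$. By Lemma 4.11, we can choose $\lambda_1,\lambda_2,\dots$ successively, with $\lambda_{j+1}\ge4\lambda_j$, so that each replacement changes the solution on $[-1,1]$ as little as we wish. For such a choice, the right side of (4.8) is at least $k$.

Finally, suppose that (c)–(e) held for some $s_0\in(-1,-1/2]$. Take $\xi=\zeta=\eta=\delta_0=1$. By (2.1), the constant $\xi_2$ for these examples could be chosen independently of $k$. But (d) and (e) give
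$$|B_X(0,\xi_2)|\le\int_{B^3(1)}\frac{dt}{K^3\det(I+A(t))}\le8\,|B^3(1)|.$$
For large $k$, this contradicts $|B_X(0,1/k)|\ge k$. ∎
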